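\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\I}{{\rm i}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BH}{\mathbb H}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Scaling limits of the discrete tacnode kernel\\ and the master kernel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Johansson and van Moerbeke conjectured that the discrete tacnode kernel of non-convex tiling models is a master kernel, whose scaling limits include the cusp-Airy, Pearcey and tacnode kernels. We prove these three limits in multi-time form, and for non-critical parameters we find the local limit at every point of the liquid region and of its boundary. The tacnode kernel obtained is the symmetric one, along with all the $k$-tacnode kernels. We also prove that no scaling gives the asymmetric tacnode process.
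\end{abstract}

\section{The master kernel conjecture and main results}

A random tiling of a large polygon freezes near the corners and stays disordered further inside. Along the arctic curve separating these regimes one meets a short list of determinantal processes. The Airy process appears at ordinary points, the Pearcey process at cusps, and the tacnode process where two arcs touch. When two different frozen phases meet at the point, these are replaced by the GUE-minor, cusp-Airy and discrete tacnode processes; see \cite{ADPZ} and the survey \cite{AvM2}. The Airy, Pearcey and GUE-minor limits are known to hold for large classes of polygons \cite{AH,HYZ,AG}.

Adler, Johansson and van Moerbeke \cite{AJvM1,AJvM2} found the discrete tacnode kernel in lozenge tilings of a hexagon with two opposite cuts, and Adler and van Moerbeke \cite{AvM1} computed its one- and two-level distributions. Figure~1 of \cite{AJvM2} asks whether it is a \emph{master kernel}, having the cusp-Airy, Pearcey and tacnode kernels as limits. (The fourth kernel in that figure, the GUE-tacnode kernel, is a special case \cite{AvM2}.) In \cite{AJvM3} the conjecture is stated for all kernels arising at critical points of arctic curves.

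The only regime studied so far seems to be $\rho=\beta=0$, $r\to\infty$, in the notation below. There a cusp-Airy limit was announced in \cite{AJvM3}, while the recent preprint \cite{AvM3} arrives at a different, ``transversal'' kernel. A related one-time limit, from the continuous tacnode kernel to the Pearcey kernel, is in \cite{GZ}. In this paper $r$, $\rho$ and $\beta^2$ grow together, and all three conjectured limits appear.

\medskip\noindent{\bf The kernel.} The parameters are the width $\rho\geq0$ of the strip between the cuts, the number $r\geq1$ of points on each level in the strip, and $\beta\in\BR$. Let $\Gamma_0$ be a small counterclockwise circle about $0$, and $L$ an upward vertical line to its right. Put $\BH^m(z)=\frac{z^{m-1}}{(m-1)!}1_{z\geq0}1_{m\geq1}$. For $\tau_i\in\BZ$ and $\theta_i\in\BR$, the kernel is \cite[Proposition 1.1]{AvM1}
\begin{equation}\label{dtac}
\begin{aligned}
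&\mathbb L^{\rm dTac}(\tau_1,\theta_1;\tau_2,\theta_2)=-\BH^{\tau_1-\tau_2}(\theta_2-\theta_1)\\
&\quad+\oint_{\Gamma_0}\frac{du}{(2\pi\I)^2}\int_L\frac{dv}{v-u}
\left(\frac{v^{\tau_2-\rho}e^{v^2+\theta_2v}}{u^{\tau_1-\rho}e^{u^2+\theta_1u}}
+\frac{u^{\tau_2}e^{v^2-(\theta_1-\beta)v}}{v^{\tau_1}e^{u^2-(\theta_2-\beta)u}}\right)
\frac{\Theta_r(u,v)}{\Theta_r(0,0)}\\
&\quad+r\int_L\frac{du}{(2\pi\I)^2}\int_Ldv\,\frac{v^{\tau_2-\rho}}{u^{\tau_1}}
e^{u^2-(\theta_1-\beta)u+v^2+\theta_2v}\,\frac{\Theta^+_{r-1}(u,v)}{\Theta_r(0,0)}\\
&\quad-\frac1{r+1}\oint_{\Gamma_0}\frac{du}{(2\pi\I)^2}\oint_{\Gamma_0}dv\,\frac{v^{\tau_2}}{u^{\tau_1-\rho}}
e^{-u^2-\theta_1u-v^2+(\theta_2-\beta)v}\,\frac{\Theta^-_{r+1}(u,v)}{\Theta_r(0,0)}.
\end{aligned}
\end{equation}
Here $\Theta_n$ and $\Theta_n^\pm$ are the integrals
$\int_{L^n}\Delta_n^2(w)\prod_{j}f(w_j)w_j^{-\rho}e^{2w_j^2+\beta w_j}\frac{dw_j}{2\pi\I}$,
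with $f(w)=\frac{v-w}{u-w}$ and $f(w)=((u-w)(v-w))^{\pm1}$ respectively, and $\Delta_n$ is the Vandermonde determinant. We use the variables
\begin{equation}\label{vars}
N=\frac\rho2,\qquad \nu=\frac r\rho,\qquad \beta=\sqrt{8N}\,b,\qquad \theta=\frac\beta2-\sqrt{\frac2N}\,\xi .
\end{equation}
In these variables the process has the kernel
$$K(\tau_1,\xi_1;\tau_2,\xi_2)=(N/2)^{(\tau_1-\tau_2-1)/2}\,\mathbb L^{\rm dTac}(\tau_1,\theta_1;\tau_2,\theta_2),$$
and the involution of \cite{AJvM2} reads
\begin{equation}\label{invol}
K(\tau_1,\xi_1;\tau_2,\xi_2)=K(\rho-\tau_2,-\xi_2;\rho-\tau_1,-\xi_1).
\end{equation}

\noindent{\bf The arctic curve.} Macroscopic coordinates $(t,y)$ are defined by $\tau=N(1+t)$ and $\xi=Ny$, so the strip is $|t|\leq1$. Let
$$\mathcal D=\{(\nu,b):\nu>0,\ b\in\BR\}\setminus\{\nu=1,\ b\geq2\}.$$
The following elementary facts are proved in Lemma \ref{geom}. For $(\nu,b)\in\mathcal D$ there is a unique $a=p+\I q$ in the upper half-plane $\BC_+$ such that
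\begin{equation}\label{param}
b=c-p,\qquad 4\nu=(c+s)^2-(c+p)^2,\qquad\text{where } s=|a|,\ c=1/s .
\end{equation}
Put $\eta(x)=(x+c)\sqrt{(x-p)^2+q^2}$ for real $x$. Then $\eta''$ has a single zero $x_*$, and $\eta'''(x_*)>0$. For each $\nu$, exactly one value $b=b_*(\nu)$ gives $x_*=0$. The \emph{liquid region} is the set of $(t,y)$ for which
\begin{equation}\label{quartic}
(z+c)^2(z-a)(z-\bar a)=(yz-t)^2
\end{equation}
has a root $\zeta\in\BC_+$. This root is unique and simple. The boundary of the liquid region consists of the two curves
\begin{equation}\label{arctic}
(t,y)=\varsigma\,\bigl(\eta(x)-x\eta'(x),\,-\eta'(x)\bigr),\qquad x\in\BR,\quad\varsigma=\pm1 .
\end{equation}
Each curve has a cusp at $x=x_*$ and is tangent to an edge of the strip at $x=0$. The involution (\ref{invol}) exchanges the two curves, so it is enough to study one.

\medskip\noindent{\bf The local scalings.} About a point $(t,y)$, and for small real $\ve\neq0$, we use two scalings.

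\smallskip\noindent{\em (i) Continuous scaling}, in the direction given by a real $x\neq0$:
\begin{gather*}
\tau_i=N(1+t)+m_i=\Bigl\lfloor N(1+t)+\frac{2x^2T_i}{\ve^2}\Bigr\rfloor,\qquad \xi_i=Ny+\frac{m_i}x+\frac{X_i}\ve,\\
\widetilde K=|\ve|^{-1}x^{\tau_1-\tau_2}e^{x(\xi_2-\xi_1)}K,\qquad \mathcal E_i(U)=e^{T_iU^2+X_iU},\qquad
\mathcal H=1_{T_1>T_2}\frac{e^{-\frac{(X_1-X_2)^2}{4(T_1-T_2)}}}{\sqrt{4\pi(T_1-T_2)}} .
\end{gather*}
{\em (ii) Discrete scaling}, with fixed integers $m_i$:
\begin{gather*}
\tau_i=\lfloor N(1+t)\rfloor+m_i,\qquad \xi_i=Ny+X_i/\ve,\\
\widetilde K=|\ve|^{-1}\ve^{m_1-m_2}K,\qquad\mathcal E_i(U)=U^{-m_i}e^{X_iU},\qquad\mathcal H=\BH^{m_1-m_2}(X_1-X_2).
\end{gather*}
In both cases $\widetilde K$ is a correlation kernel for the rescaled process. Four of the limiting kernels have the form
\begin{equation}\label{model}
-\mathcal H+\frac1{(2\pi\I)^2}\int dU\int\frac{dV}{V-U}\,\frac{e^{S_0(U)}\mathcal E_1(U)}{e^{S_0(V)}\mathcal E_2(V)},
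\end{equation}
with the following data.
\begin{center}
\begin{tabular}{l|cccc}
kernel&scaling&$S_0(U)$&$U$-contour&$V$-contour\\ \hline
extended (parabolic) Airy&continuous&$-U^3/3$&$C_1$&$C_3$\\
extended Pearcey \cite{TW}&continuous&$U^4/4$&$C_\times$&$\I\BR$\\
GUE-minor \cite{JN}&discrete&$-U^2$&$\Gamma_0$&$L$\\
cusp-Airy \cite{DJM}&discrete&$-U^3/3$&$C_1+\Gamma_0'$&$C_3-\Gamma_0$
\end{tabular}
\end{center}
The contour $C_1$ runs from $\infty e^{-2\pi\I/3}$ to $\infty e^{2\pi\I/3}$ in the left half-plane, and $C_3$ from $\infty e^{-\pi\I/3}$ to $\infty e^{\pi\I/3}$ in the right half-plane. The two branches of $C_\times$ run from $\pm\infty e^{\pi\I/4}$ to $\pm\infty e^{-\pi\I/4}$ and avoid $\I\BR$. The small circle $\Gamma_0'$ surrounds $\Gamma_0$.

All limits below are for fixed $T_i$ or $m_i$, and are uniform for bounded $X_1\neq X_2$. They extend to $X_1=X_2$ unless the Heaviside term jumps there.

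\begin{theorem}\label{main}
Let $\rho\to\infty$ with $(\nu,b)$ converging to a point of $\mathcal D$. At a point $(t,y)$ of the limiting liquid region, in the discrete scaling with $\ve=1$, the kernel tends to the bead kernel \cite{Bo}
$$-\mathcal H+\frac1{2\pi\I}\int_{\bar\zeta}^{\zeta}\frac{\mathcal E_1(U)}{\mathcal E_2(U)}\,dU\qquad(\text{path crossing }\BR_+).$$
On the boundary, let $\varsigma=1$ if $\lim x_*>0$ and $\varsigma=-1$ otherwise. Take $(t,y)$ as in (\ref{arctic}), computed from the current values of $(\nu,b)$. Then $\widetilde K$ tends to
\begin{itemize}
\item[(a)] the extended Airy kernel, if $x\notin\{0,\lim x_*\}$ is fixed and $N\varsigma\eta''(x)\ve^3=-2x$;
\item[(b)] the extended Pearcey kernel, if $x=x_*$, $\lim x_*\neq0$ and $\ve=\bigl(6|x|/(N\eta'''(x))\bigr)^{1/4}$;
\item[(c)] the GUE-minor kernel, if $x=0$, $\lim x_*\neq0$ and $\ve=2\varsigma(N|\eta''(0)|)^{-1/2}$;
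\item[(d)] the cusp-Airy kernel, if $b=b_*(\nu)$, $x=0$ and $\ve=\bigl(6/(N\eta'''(0))\bigr)^{1/3}$.
\end{itemize}
\end{theorem}

At $(\nu,b)=(1,2)$ the two cusps merge into a tacnode. For $k\in\BZ$ and $\sigma\in\BR$ put $\vartheta(U)=-U^3/3+\sigma U$ and $\sigma_3={\rm diag}(1,-1)$. Let $Z(U)$ be the $2\times2$ matrix, analytic off $C_1\cup C_3$, with
\begin{equation}\label{PII}
\begin{gathered}
Z_+=Z_-\begin{pmatrix}1&-e^{2\vartheta}\\0&1\end{pmatrix}\text{ on }C_1,\qquad
Z_+=Z_-\begin{pmatrix}1&0\\e^{-2\vartheta}&1\end{pmatrix}\text{ on }C_3,\\
Z(U)=(I+O(1/U))\,U^{k\sigma_3}\quad\text{as }U\to\infty,
\end{gathered}
\end{equation}
where $+$ is the left side. Lemma \ref{solv} shows that $Z$ exists. Define entire vector functions $\chi_1,\chi_3$ by setting $(\chi_1,-\chi_3)=Ze^{\vartheta\sigma_3}$ between the two contours, and put
\begin{equation}\label{ktac}
\mathbb K^{\rm tac}_{k,\sigma}=-\mathcal H+\frac1{(2\pi\I)^2}\sum_{i,j\in\{1,3\}}\int_{C_i}dU\int_{C_j}dV\,
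\frac{\det(\chi_i(U),\chi_j(V))}{U-V}\,\frac{\mathcal E_1(U)}{\mathcal E_2(V)} .
\end{equation}
For $k=0$, after a rotation and dilation of $U$, (\ref{PII}) is the Riemann--Hilbert problem for the Hastings--McLeod solution of Painlev\'e II at $2^{2/3}\sigma$. Then (\ref{ktac}) is Liechty and Wang's formula \cite[Proposition 1.5]{LW} for the symmetric extended \emph{tacnode kernel} of \cite{AFvM,Jo,FV}. For $k\neq0$ it is the \emph{$k$-tacnode kernel}, introduced by Buckingham and Liechty \cite{BL} for Brownian motions on a circle.

\begin{theorem}\label{tac}
Let $\rho\to\infty$ with $r=\rho+k$ and $b=2+\sigma N^{-2/3}$. In the continuous scaling with $(t,y)=(0,0)$, $x=-1$ and $\ve=N^{-1/3}$, the kernel $\widetilde K$ tends to $\mathbb K^{\rm tac}_{k,\sigma}$.
\end{theorem}

\begin{corollary}
The cusp-Airy, Pearcey and symmetric tacnode kernels are scaling limits of the discrete tacnode kernel. All three already occur for $r=\rho$, as $b$ varies.
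\end{corollary}

Two arcs of different curvature lead to the \emph{asymmetric} tacnode kernel \cite{DKZ,FV}. Its one-time version has parameters $r_1\neq r_2$ and is recalled in Section \ref{secneg}. The conjecture cannot be extended to it.

\begin{theorem}\label{neg}
There is no sequence of parameters $(r,\rho,\beta)$, levels $\tau$ and affine rescalings of $\theta$ for which the first three correlation functions of the discrete tacnode process on level $\tau$ converge locally uniformly to those of an asymmetric tacnode kernel.
\end{theorem}

The proofs write (\ref{dtac}) as one double integral of Riemann--Hilbert data, as was done for other models in \cite{LW,CDKL}. The main difficulty is to find global contours of descent. We let the contours branch, an idea that goes back to the exact steepest descent method of Aoki, Kawai and Takei \cite{AKT}. Two new observations then make it unnecessary to locate them. Branched contours of descent always exist, by the minimum principle (Lemma \ref{descent}). Any two of them with a single essential crossing represent the kernel (Proposition \ref{web}).

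\medskip\noindent{\em\underline{Remark 1}:} Since (\ref{dtac}) is itself a limit of tiling kernels, Theorem \ref{tac} exhibits every $k$-tacnode kernel as an iterated limit of uniform lozenge tilings.

\medskip\noindent{\em\underline{Remark 2}:} Theorem \ref{neg} has no restriction on the parameters. The limit theorems do not cover $\nu\to0$, $\nu\to\infty$, or approaches to the half-line $\nu=1$, $b\geq2$ other than the one in Theorem \ref{tac}.

\section{Expressing the kernel as an integral over webs}\label{secweb}

Multiply all integration variables in (\ref{dtac}) by $\sqrt{N/2}$. Up to a constant, the weight in the $\Theta$'s becomes
$$\omega(w)=w^{-\rho}e^{N(w^2+2bw)},$$
and from now on the $\Theta$'s refer to this weight.

The numbers $\Theta_n(0,0)$ do not vanish. For $\rho=0$ they are Gaussian integrals. For $\rho\geq1$, $\omega$ is the Laplace transform of $g*\BH^\rho*g$ with $g$ a Gaussian. Andr\'eief's identity then makes $\Theta_n(0,0)$ a nonzero multiple of
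$$\int\Delta_n(x)\Delta_n(y)\det\bigl(\BH^\rho(y_i-x_j)\bigr)\prod_i g(x_i)g(-y_i)\,dx\,dy,$$
taken over ordered $x,y\in\BR^n$. This is positive, because the determinant is the volume of an interlacing polytope \cite[Lemma 3.1]{AvM1}.

Hence there are monic orthogonal polynomials $P_n$ for $\omega\,dw/2\pi\I$ on $L$, with $\kappa_n=\int_LP_n^2\omega\,dw/2\pi\I\neq0$. Put
$$\mathbf p=\begin{pmatrix}P_r\\P_{r-1}/\kappa_{r-1}\end{pmatrix},\qquad
\mathbf q(z)=\int_L\frac{\mathbf p(w)\omega(w)}{z-w}\frac{dw}{2\pi\I}.$$
Then $\det(\mathbf p,\mathbf q)=1$, and $(\mathbf p,\mathbf q)=(I+O(1/z))z^{r\sigma_3}$ at infinity. The two-point formulas for averages of characteristic polynomials \cite{BDS} are algebraic identities, valid for complex weights. They read
\begin{equation}\label{BDS}
\begin{gathered}
\frac{\Theta_r(u,v)}{\Theta_r(0,0)}=\det(\mathbf p(v),\mathbf q(u)),\qquad
\frac{r\,\Theta^+_{r-1}(u,v)}{\Theta_r(0,0)}=\frac{\det(\mathbf p(u),\mathbf p(v))}{u-v},\\
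-\frac{\Theta^-_{r+1}(u,v)}{(r+1)\Theta_r(0,0)}=\frac{\det(\mathbf q(u),\mathbf q(v))}{u-v}.
\end{gathered}
\end{equation}
The restriction of $\mathbf q$ to the left of $L$ extends to an entire function $\mathbf q_l$. Its restriction to the right extends to $\mathbf q_l+\omega\mathbf p$. Define
$$\psi_1=\omega^{1/2}\mathbf p,\qquad\psi_2=\omega^{-1/2}\mathbf q_l,\qquad\psi_3=-\psi_1-\psi_2,\qquad E_i(z)=z^{\rho/2-\tau_i}e^{\xi_iz}.$$
The same determination of $z^{\rho/2}$ is used throughout, so the products $\psi_jE_i^{\pm1}$ are single-valued and analytic in $\BC\setminus\{0\}$. Insert (\ref{BDS}) into (\ref{dtac}), and exchange the names $u,v$ in the second half of the first integral. The four terms combine into
\begin{equation}\label{one}
K+\BH^{\tau_1-\tau_2}(\xi_1-\xi_2)=\frac1{(2\pi\I)^2}\iint\frac{\det(\psi(u),\psi(v))}{u-v}\,\frac{E_1(u)}{E_2(v)}\,du\,dv,
\end{equation}
where each variable runs over $L$ with $\psi=\psi_1$ and over $\Gamma_0$ with $\psi=\psi_2$.

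The relation $\psi_1+\psi_2+\psi_3=0$ allows these contours to branch. Let $\Lambda$ be the lattice generated by $e_1,e_2,e_3$ subject to $e_1+e_2+e_3=0$. Define $\psi_e$ for $e\in\Lambda$ by linearity, and put $\langle e,e'\rangle=\det(\psi_e,\psi_{e'})$. Thus
$$\langle e_1,e_2\rangle=\langle e_2,e_3\rangle=\langle e_3,e_1\rangle=1.$$

A \emph{web} $\gamma$ is a finite system of oriented piecewise smooth arcs in $\BC_+$, each labelled by one of the $\pm e_j$, obeying two rules.
\begin{itemize}
\item At each point of $\BC_+$, the incoming labels and the outgoing labels have the same sum.
\item An arc may leave $\BC_+$ only through an \emph{exit}: along a vertical ray to $\I\infty$ with label $\pm e_1$, at a point of $\BR_-=(-\infty,0)$ with label $\pm e_2$, or at a point of $\BR_+=(0,\infty)$ with label $\pm e_3$.
\end{itemize}
The total outflow $d_1e_1+d_2e_2+d_3e_3$ through the three kinds of exit is zero. Hence $d_1=d_2=d_3$, and we call this integer $\deg\gamma$. A \emph{tripod}, with three legs labelled $e_1,e_2,e_3$ going from a centre to the exits, has degree one.

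Let $\hat\gamma$ be $\gamma$ together with its mirror image in $\BR$, the latter having the same labels and the reversed orientation. Let $I(\gamma,\gamma')$ be the right side of (\ref{one}) with $u\in\hat\gamma$, $v\in\hat\gamma'$, and $\psi$ given by the labels.

Suppose an arc of $\gamma$ labelled $e$ crosses an arc of $\gamma'$ labelled $e'$ at $z$. Put $\iota_z=\langle e,e'\rangle$ if it crosses from left to right, and $\iota_z=-\langle e,e'\rangle$ otherwise. Finally let
$$B(z)=\frac1{2\pi\I}\int_{\bar z}^z\frac{E_1(u)}{E_2(u)}\,du\qquad(\text{path crossing }\BR_+).$$

\begin{proposition}\label{web}
If two webs meet only in finitely many transversal crossings, then
\begin{equation}\label{webformula}
\sum_z\iota_z=\deg\gamma\,\deg\gamma',\qquad
I(\gamma,\gamma')+\sum_z\iota_zB(z)=\Bigl(\sum_z\iota_z\Bigr)\bigl(K+\BH^{\tau_1-\tau_2}(\xi_1-\xi_2)\bigr).
\end{equation}
\end{proposition}

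\begin{proof}
The two left sides are additive in each web. We first show that they vanish when $\deg\gamma'=0$.

By the first rule, there is a locally constant function $W:\BC_+\setminus\gamma'\to\Lambda$ which vanishes near $0$ and increases by the label whenever an arc is crossed from right to left. By the second rule, $W\in\BZ e_2$ along $\BR_-$ and $W\in\BZ e_3$ along $\BR_+$. Since the degree is zero, $W$ vanishes near infinity except between the vertical rays, where $W\in\BZ e_1$.

Extend $W$ by $W(\bar z)=W(z)$. Then $\hat\gamma'$ is the boundary of $W$, and $\psi_1$ has Gaussian decay in vertical strips. Cauchy's formula in $v$ therefore gives
$$I(\gamma,\gamma')=-\frac1{2\pi\I}\int_{\hat\gamma}\langle e,W(u)\rangle\frac{E_1(u)}{E_2(u)}du=-\int_\gamma\langle e,W\rangle\,dB,$$
where $e$ is the label of $\gamma$. The integer $\langle e,W\rangle$ is conserved at the vertices of $\gamma$, vanishes at its exits, and jumps by $-\iota_z$ at each crossing. So $\sum\iota_z=0$, and integration by parts gives $I=-\sum\iota_zB(z)$. The case $\deg\gamma=0$ is symmetric.

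Each left side of (\ref{webformula}) is therefore $\deg\gamma\deg\gamma'$ times its value on any pair of tripods. Take two tripods whose $e_2$-legs lie to the left of both $e_1$-legs, except near the point $1$. Translate the centres towards $1$, so that the $e_3$-legs shrink to a point. Near $1$, keep the directions of all legs fixed, with no arc of $\hat\gamma$ parallel to an arc of $\hat\gamma'$. Then $1/|u-v|$ is uniformly integrable.

In the limit each cycle is a loop around $0$ labelled $e_2$, touching from the left an upward path labelled $e_1$. Pulling these apart, we see that $I$ tends to (\ref{one}). The crossings with $\iota_z\neq0$ tend to $1$, where $B=0$. With the centre of $\gamma'$ to the right of that of $\gamma$, one can arrange a single such crossing. There the $e_1$-leg of $\gamma$ crosses the $e_2$-leg of $\gamma'$ from left to right, so $\iota_z=1$.
\end{proof}

\section{The arctic curve and the asymptotics of the $\psi_j$}

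\begin{lemma}\label{geom}
The assertions made around (\ref{param})--(\ref{arctic}) hold, and $a$ depends continuously on $(\nu,b)\in\mathcal D$.
\end{lemma}

\begin{proof}
Fix $b$ and use $c>0$ as the unknown, so that $s=1/c$ and $p=c-b$. The condition $|p|<s$ reads $c-1/c<b<c+1/c$. On this set
$$\frac{d(4\nu)}{dc}=-2(s^{-1}+s^3+2p)\leq-4(s+p)<0 .$$
Moreover $\nu\to\infty$ as $c\to0$, $\nu=0$ when $p=s$, and $\nu=1$ when $p=-s$. For $b<2$ the set is one interval, which is mapped onto $(0,\infty)$. For $b\geq2$ it consists of two intervals, mapped onto $(1,\infty)$ and $(0,1)$. This gives existence and uniqueness, and the implicit function theorem gives continuity.

Next,
$$|x-a|^3\,\eta''(x)=2(x-p)^3+q^2(3x-2p+c),$$
and the right side has positive derivative. It vanishes at $0$ exactly when $2ps^3=q^2$. With $a=se^{\I\alpha}$, this means $0<\alpha<\pi/2$ and $2s^2\cos\alpha=\sin^2\alpha$. Along this curve $4\nu=2-2\cos\alpha+\sin^4\alpha/(2\cos\alpha)$ increases from $0$ to $\infty$. This defines $b_*(\nu)$.

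On $\BR$, equation (\ref{quartic}) factors into the two equations $\pm\eta(z)+yz-t=0$. Each has one or three real roots counted with multiplicity, because $\eta\sim z|z|$ and $\eta''$ has one simple zero. So there is at most one root in $\BC_+$, and it is simple. Three simple real roots persist under perturbation. A double root can be removed by changing $t$, and triple roots are limits of double ones. The boundary of the liquid region is thus the set where one of the two equations has a multiple root $x$, which is (\ref{arctic}).
\end{proof}

Define
$$\phi(z)=\int_a^z\frac{(w+c)R(w)}w\,dw,\qquad R(w)^2=(w-a)(w-\bar a).$$
On $\BC_+$ this function is determined up to sign. By (\ref{param}), $\phi'$ has residue $\pm1$ at $0$, and on the branch $R\sim z$ we have
\begin{equation}\label{phiinf}
\phi'(z)=z+b+\frac{2\nu-1}z+O(z^{-2}),
\end{equation}
with real coefficients.

\begin{lemma}\label{arcs}
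There are three arcs $\Sigma_1,\Sigma_2,\Sigma_3$ in $\BC_+$, going from $a$ to $\I\infty$, $\BR_-$ and $\BR_+$ respectively, which meet only at $a$. On them $\re\phi\neq0$ except at $a$, and $\im\phi=0$ near $a$.
\end{lemma}

\begin{proof}
On $\BR_+$ take the branch $R>0$. There $\im\phi$ has a constant value $\kappa$. Continue $\phi$ through $\BC_+$ to $\BR_-$. Passing near $0$ gives the branch $R>0$ and the value $\kappa+\pi$. Passing near infinity gives the opposite branch and the value $\kappa+\pi(2\nu-1)$. These two values add up to zero, so $\kappa=-\pi\nu$.

We now count the ends of the curve $\{\im\phi=0\}\subset\BC_+$.
\begin{itemize}
\item On a large semicircle $z=\varrho e^{\I\alpha}$ we have $\im\phi=\frac12\varrho^2\sin2\alpha+O(\varrho)$ in the $C^1$ sense, with end values $-\pi\nu$ and $\pi(\nu-1)$. So there is one end at $+\infty$, one at $\I\infty$, and one at $-\infty$ exactly when $\nu>1$.
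\item On a small semicircle, $\im\phi$ goes monotonically from $-\pi\nu$ to $\pi(1-\nu)$. So there is one end at $0$ exactly when $\nu<1$.
\item Other real points can be ends only if $\nu=1$. In that case $\im\phi=0$ on $\BR_-$, and there is one end, at the simple critical point $-c$.
\end{itemize}
In every case there are exactly three ends. Three arcs of the curve leave $a$, which is the only zero of $\phi'$ in $\BC_+$. Along them $|\re\phi|$ increases strictly, so they cannot return to $a$ and must reach the three ends. If an arc tends to $\pm\infty$ or to $0$, stop it on a large or small circle and follow that circle to the required half-axis. On these circular pieces $|\re\phi|$ is large.
\end{proof}

The three arcs and their mirror images divide the plane into a left region, a right region, and an inner region containing $0$. Cut $R\sim z$ along $\Sigma_3\cup\bar\Sigma_3$, so that $R(0)=-s$, and write $\Phi=\re\phi$. We define a matrix $\Psi$ and three functions $h_j$ as follows:
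\begin{equation}\label{table}
\begin{array}{c|ccc}
&\text{left}&\text{right}&\text{inner}\\ \hline
\Psi&(\psi_1,\psi_2)&(\psi_1,-\psi_3)&(-\psi_3,\psi_2)\\
(h_1,h_2,h_3)&(\Phi,-\Phi,|\Phi|)&(\Phi,|\Phi|,-\Phi)&(|\Phi|,-\Phi,\Phi).
\end{array}
\end{equation}
By (\ref{phiinf}), $\Phi<0$ on $\Sigma_1$. Since $\phi$ behaves like $(z-a)^{3/2}$ at $a$, the signs alternate around $a$. Thus $\Phi>0$ on $\Sigma_2$ and on the side of $\Sigma_3$ facing the right region, while $\Phi$ changes sign across $\Sigma_3$. It follows that the $h_j$ are continuous on $\BC\setminus\{0\}$. They are symmetric under conjugation, and they do not change when the arcs are moved slightly. We write $h_{\pm e_j}=h_j$.

Formula (\ref{webformula}) is unchanged if all the $\psi_j$ are multiplied by a constant matrix of determinant one.

\begin{proposition}\label{asym}
After such a multiplication the following hold as $N\to\infty$, locally uniformly in $(\nu,b)\in\mathcal D$.

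(i) $|\psi_j|\leq CN^{1/6}e^{Nh_j}$ on $\BC\setminus\{0\}$.

(ii) Let $z_0\neq a,\bar a$, possibly $z_0=0$, and choose either sign for $\phi$ near $z_0$. There are labels $e,e'$ with $\langle e,e'\rangle=1$ such that, in a fixed neighbourhood of $z_0$,
$$(\psi_e,\psi_{e'})=M\,e^{N\phi\sigma_3},\qquad h_e=\re\phi=-h_{e'}.$$
Here $M$ is analytic, has determinant one, and is bounded uniformly in $N$. The remaining function $h_j$ equals $|\re\phi|$.
\end{proposition}

\begin{proof}
Put $G=e^{N\phi}$. By (\ref{phiinf}), and because $\phi'$ has residue $-1$ at $0$, the function $z^NG$ is single-valued, analytic and nonzero off the cut. At infinity it behaves like a constant times $z^re^{N(z^2/2+bz)}$. On the cut $G_+G_-=1$.

Hence $Y=\Psi G^{-\sigma_3}$ is analytic in the three regions, including at $0$. Deforming $L$ to $\Sigma_1\cup\Sigma_3$ and its mirror image shows that $Y$ tends at infinity to a constant diagonal matrix of determinant one. We normalize this matrix to be $I$. From $\psi_1+\psi_2+\psi_3=0$, the jumps on $\Sigma_1,\Sigma_2,\Sigma_3$ and their mirror images are, respectively,
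\begin{gather*}
Y_{\rm right}=Y_{\rm left}\begin{pmatrix}1&G^2\\0&1\end{pmatrix},\qquad
Y_{\rm inner}=Y_{\rm left}\begin{pmatrix}1&0\\G^{-2}&1\end{pmatrix},\\
Y_{\rm right}=Y_{\rm inner}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\G_{\rm right}^{-2}&1\end{pmatrix}.
\end{gather*}
Away from $a$ and $\bar a$, the triangular factors are exponentially close to $I$. At these two points $G^2=1$, and $\log G^2$ vanishes to order $3/2$.

This is the standard one-cut problem of \cite{DKMVZ}, with one lip of the lens lying on the cut. The constant jump is solved by the usual outer parametrix, built from $((z-a)/(z-\bar a))^{1/4}$. In fixed discs about $a$ and $\bar a$ one uses the Airy parametrix. The small-norm theorem then shows that $Y$ equals $I+O(1/N)$ times the parametrix. The estimates are locally uniform in the parameters, because only strict inequalities for $\Phi$ are used outside the discs.

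The parametrix is bounded outside the discs and is $O(N^{1/6})$ inside them. This gives (i) for the two columns of $\Psi$, and hence for the third function. For (ii), shrink the discs and move the arcs so as to avoid $z_0$, and take $M=Y$. For the other sign of $\phi$, replace $(e,e')$ by $(e',-e)$.
\end{proof}

\section{Existence of contours of descent}

Fix $(\nu,b)\in\mathcal D$ and real numbers $t,y,\mu$. Put $\ell(z)=y\re z-t\log|z|$ and $H_j=h_j+\ell$.

\begin{lemma}\label{descent}
Let $z_0\in\BC_+$ and $H_j(z_0)<\mu$. There is a finite system of labelled arcs which obeys the rules of a web, except for a net outflow $e_j$ from $z_0$, and such that $\sup H_i<\mu$ on every arc labelled $\pm e_i$.
\end{lemma}

\begin{proof}
We may use arcs in $\overline{\BC}_+\setminus\{0\}$, since the strict inequalities allow them to be lifted afterwards. Say that a pair $(z,i)$ with $H_i(z)<\mu$ \emph{drains} if such a system exists for it. We use two facts.
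\begin{itemize}
\item Whether $(z,i)$ drains depends only on the component of $\{H_i<\mu\}$ containing $z$.
\item If $H_i(z)$ is the largest of the three values at $z$ and the other two pairs drain, then $(z,i)$ drains, because $e_1+e_2+e_3=0$.
\end{itemize}
By the second fact, in each region of (\ref{table}) we need only consider the two indices with $h_i=\pm\Phi$.

Let $\mathcal B$ be the set of pairs with $H_i(z)\leq H_j(z_0)$ that do not drain. We first show that $\mathcal B$ is compact.

{\em Large $z$.} We need only consider $i=1,2$ in the left region and $i=1,3$ in the right region. By (\ref{phiinf}),
$$H_i=\pm\tfrac12\re z^2+O(|z|),\qquad\frac{\partial H_i}{\partial\im z}=\mp\im z\,\bigl(1+O(|z|^{-2})\bigr),$$
with the upper signs for $i=1$. So $(z,1)$ drains along the vertical ray going up. For $i=2,3$, the inequality $H_i(z)<\mu$ forces $|\re z|\geq|z|/2$. Then $(z,i)$ drains along the vertical segment going down to $\BR_-$ or $\BR_+$ respectively.

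{\em Small $z$.} We need only consider $i=2,3$. Here $H_i$ is a multiple of $\log|z|$ plus a smooth function. Following the circle of radius $|z|$ to the appropriate half-axis changes $H_i$ by $O(|z|)$. For small $z$ this is less than $\mu-H_j(z_0)$, so the pair drains.

By the first fact $\mathcal B$ is also closed, so it is compact. Suppose it is not empty, and let $(z,i)$ minimize $H_i(z)$ on $\mathcal B$. By the first fact again, $z$ is a local minimum of $H_i$ in $\overline{\BC}_+$. By symmetry it is a local minimum in $\BC$.

If $z\neq a$, the second fact lets us assume that $\pm e_i$ is one of the two labels in Proposition \ref{asym}(ii). Then $H_i=\pm\re\phi+\ell$ is harmonic and non-constant near $z$, so it has no local minimum.

If $z=a$, then $h_i(w)=O(|w-a|^{3/2})$ forces $\nabla\ell(a)=0$, that is $ya=t$. Since $a$ is not real, $\ell\equiv0$. But then $(a,i)$ drains along $\Sigma_i$. Both cases are impossible, so $\mathcal B$ is empty.
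\end{proof}

Replacing $(t,y,\mu)$ by $(-t,-y,-\mu)$ gives the same statement for the inequality $h_j-\ell<-\mu$.

\section{Proof of Theorem \ref{main}}\label{secmain}

We treat cases (a)--(d) together, and the liquid region afterwards.

\medskip\noindent{\bf Step 1: local expansion.} Near $x$ choose the sign of $\phi$ so that $z\phi'=\varsigma\eta$. Let $e,e'$ be the corresponding labels in Proposition \ref{asym}(ii). Put $S(z)=\phi(z)+yz-t\log z$. By (\ref{arctic}),
$$zS'(z)=\varsigma\bigl(\eta(z)-\eta(x)-\eta'(x)(z-x)\bigr).$$
So $S$ is analytic at $x$, even when $x=0$. In each case $\ve$ was chosen so that
\begin{equation}\label{taylor}
N\bigl(S(x+\ve U)-S(x)\bigr)=S_0(U)\bigl(1+O(\ve U)\bigr)\qquad\text{for }|\ve U|\leq\delta,
\end{equation}
where $\delta>0$ is small and fixed.

Write $E_i(z)=e^{N(yz-t\log z)}F_i(z)$, so that $F_i(z)=z^{-m_i}e^{(\xi_i-Ny)z}$. If $x=0$, then $N(1+t)\in\{0,\rho\}$ and $F_i(\ve U)=\ve^{-m_i}\mathcal E_i(U)$. If $x\neq0$, then
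$$\frac{F_i(x+\ve U)}{F_i(x)}=\exp\Bigl(m_i\bigl(\tfrac{\ve U}x-\log(1+\tfrac{\ve U}x)\bigr)+X_iU\Bigr)\longrightarrow\mathcal E_i(U),$$
and the exponent is $O(1+|U|^2)$ for $|\ve U|\leq\delta$. The constants $\ve^{-m_i}$ and $F_i(x)$ are the ones removed in the definition of $\widetilde K$.

\medskip\noindent{\bf Step 2: the two webs.} Choose fixed polygonal paths $C,C'$ in the upper half of the $U$-plane, as follows.
\begin{center}
\begin{tabular}{l|ll}
case&$C$&$C'$\\ \hline
(a), (d)&from direction $0$ to $2\pi/3$&from direction $\pi$ to $\pi/3$\\
(b)&from direction $\pi/4$ to $3\pi/4$&from direction $0$ to $\pi/2$\\
(c)&from direction $0$ to $\pi$&from the point $1$ to direction $\pi/2$
\end{tabular}
\end{center}
Far out, the paths follow rays through the origin, with the directions $0$ and $\pi$ tilted slightly into $\BC_+$. On these rays $\re S_0<0$ for $C$ and $\re S_0>0$ for $C'$. We arrange that $C$ crosses $C'$ exactly once, at a point $U_0$. In all cases this crossing is from right to left.

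Let the \emph{local arcs} be the parts of $x+\ve\hat C$ and $x+\ve\hat C'$ lying in $\BC_+\cap\{|z-x|\leq\delta\}$. Label them $e$ and $e'$ respectively. They cross at one point $z_0$, with $\iota_{z_0}=-{\rm sgn}\,\ve$.

In case (c), the second arc has an end at the real point $\ve$, and this end is an exit. Indeed, $\phi'$ has residue $\varsigma$ at $0$. By (\ref{table}), $e'=\pm e_3$ if $\varsigma=1$ and $e'=\pm e_2$ if $\varsigma=-1$, while ${\rm sgn}\,\ve=\varsigma$.

Let $\mu$ be the limit of $\re S(x)$. The ends on the circle $|z-x|=\delta$ converge as $N\to\infty$. By (\ref{taylor}), at the limiting ends we have $h_e+\ell<\mu$ for the first arc and $h_{e'}-\ell<-\mu$ for the second. Apply Lemma \ref{descent} at these points, with the limiting parameters. Attach the resulting systems, suitably oriented, by segments of length $o(1)$. We call the added arcs \emph{tails}.

We obtain webs $\gamma,\gamma'$ and a constant $\delta'>0$ such that, for large $N$,
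\begin{equation}\label{tails}
h+\ell\leq\mu-\delta'\ \text{ on the tails of }\gamma,\qquad h-\ell\leq-\mu-\delta'\ \text{ on the tails of }\gamma'.
\end{equation}
Here $h$ is the function belonging to the label. On the local arcs the same bounds hold with $o(1)$ in place of $-\delta'$. After a small fixed perturbation, the tails avoid $x$ and meet the other web transversally, uniformly in $N$.

Consider a crossing that involves a tail, with labels $\pm e_i$ and $\pm e_j$. Adding the two bounds gives $h_i+h_j<0$ there. By (\ref{table}) this forces $i=j$, so $\iota=0$. Hence only $z_0$ counts in Proposition \ref{web}, and
\begin{equation}\label{exact}
K=-\BH^{\tau_1-\tau_2}(\xi_1-\xi_2)+B(z_0)-{\rm sgn}(\ve)\,I(\gamma,\gamma').
\end{equation}

\noindent{\bf Step 3: the double integral.} On bounded parts of the contours we have $F_i^{\pm1}=e^{o(N)}$, and $\iint|du||dv|/|u-v|$ is bounded. Along the vertical rays, $h_1\pm\ell$ decreases quadratically. By Proposition \ref{asym}(i) and (\ref{tails}), the part of $I$ with at least one variable on a tail is therefore exponentially small.

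When both variables lie on the local arcs or their mirror images, the integrand is
$$\frac{\det(M_1(u),M_2(v))}{u-v}\,e^{N(S(u)-S(v))}\,\frac{F_1(u)}{F_2(v)},$$
where $M_1,M_2$ are the columns of $M$. By Cauchy's estimates the determinant is $1+O(|u-v|)$. Substitute $u=x+\ve U$ and $v=x+\ve V$. Step 1 provides an integrable majorant, because $\deg S_0\geq3$ when $x\neq0$. So the contribution of the last term of (\ref{exact}) to $\widetilde K$ tends to the double integral in (\ref{model}), taken over $\hat C\times\hat C'$.

\medskip\noindent{\bf Step 4: the other two terms.} Take a path from $\bar U_0$ to $U_0$ that crosses the positive $U$-axis. Its image under $U\mapsto x+\ve U$ crosses $\BR_\pm$, where $\pm$ is the sign of $x$, or the sign of $\ve$ if $x=0$. Let $B^\circ$ be the integral defining $B(z_0)$, taken along this image from $\bar z_0$ to $z_0$. Its contribution to $\widetilde K$ tends to $\frac1{2\pi\I}\int_{\bar U_0}^{U_0}\mathcal E_1/\mathcal E_2\,dU$.

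Write $m=\tau_1-\tau_2$ and $\xi=\xi_1-\xi_2$. For the lower sign, $B(z_0)-B^\circ$ is the residue $1_{m\geq1}\xi^{m-1}/(m-1)!$ at the origin. For either sign we therefore have
$$-\BH^m(\xi)+B(z_0)-B^\circ=-(\pm1)^m\,\BH^m(\pm\xi).$$
If $x=0$, this contributes exactly $-\mathcal H$ to $\widetilde K$. If $x\neq0$, it contributes
$$-\Bigl|\frac x\ve\Bigr|\,\BH^m(x\xi)\,e^{-x\xi},\qquad x\xi=m+\frac x\ve(X_1-X_2).$$
This vanishes for $T_1\leq T_2$. For $T_1>T_2$ it tends to $-\mathcal H$ by Stirling's formula.

We have shown that $\widetilde K$ tends to (\ref{model}) over $\hat C\times\hat C'$, plus the single integral from $\bar U_0$ to $U_0$. By the residue theorem, this sum does not change when $C$ and $C'$ are deformed and $U_0$ moves with them. Let $U_0$ tend to a positive real point. The single integral disappears, and the pieces of contour lying along the real axis cancel against their mirror images.

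In cases (a), (b), (c) the contours of Section 1 remain. In case (d), $\hat C$ passes to the right of the pole at $0$ and $\hat C'$ passes to its left. Deform them into $C_1+\Gamma_0'$ and $C_3-\Gamma_0$, each circle being joined to its unbounded contour by a doubled real segment. The point $U_0$ then tends to $\Gamma_0'\cap\BR_+$, and we obtain the cusp-Airy kernel. This proves (a)--(d).

\medskip\noindent{\bf Step 5: the liquid region.} If $(t,y)\neq(0,0)$, then $\zeta\neq a$, and $\zeta$ is a simple zero of $S'$ for one sign of $\phi$. As local arcs take two short segments through $\zeta$, in the directions of steepest descent and ascent of $\re S$. Label them $e,e'$ and orient them so that $\iota_\zeta=1$. Complete them to webs as in Step 2. Then $K=-\mathcal H+B(\zeta)+I$, and the estimates of Step 3 give $I=O(N^{-1/2})$.

If $(t,y)=(0,0)$, then $\zeta=a$. Take two tripods that follow the arcs $\Sigma_j$, with $e_1$-legs made vertical far out. Place their centres within $N^{-2/3}$ of $a$, and let their legs leave in slightly different directions. All crossings with $\iota\neq0$ tend to $a$. On leg $j$ near $a$ we have $Nh_j\leq C-\delta'N|z-a|^{3/2}$, and further out $h_j\leq-\delta'$. Proposition \ref{asym}(i) gives $I=O(N^{1/3}N^{-2/3})$, so $K\to-\mathcal H+B(a)$. \qed

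\section{The critical point and the proof of Theorem \ref{tac}}

Problem (\ref{PII}) is studied in \cite{BL}. We include a direct proof of the solvability that we need.

\begin{lemma}\label{solv}
For every $k\in\BZ$, problem (\ref{PII}) has a unique solution for all $\sigma$ in a complex neighbourhood of $\BR$. It is analytic in $\sigma$, and its asymptotics are locally uniform in $\sigma$.
\end{lemma}

\begin{proof}
Uniqueness follows from Liouville's theorem. Replacing $U$ by $-U$, and exchanging both the rows and the columns, turns $k$ into $-k$. So let $k\geq0$, and let $\sigma$ be real.

A row $(Z_1,Z_2)$ has the required jumps if, for some polynomials $\pi_1,\pi_2$,
$$Z_1(U)=\pi_1(U)+\int_{C_3}\frac{Z_2(V)e^{-2\vartheta(V)}}{V-U}\frac{dV}{2\pi\I},\qquad
Z_2(V)=\pi_2(V)+\int_{C_1}\frac{Z_1(U)e^{2\vartheta(U)}}{V-U}\frac{dU}{2\pi\I}.$$
Put $\kappa=2^{1/3}$ and $A(\lambda)={\rm Ai}(\lambda+\kappa^2\sigma)$. The operator $\mathcal A$ with kernel $A(\lambda+\lambda')$ is a unitary involution of $L^2(\BR)$, and its compression to $L^2(\BR_+)$ has norm less than one. Write $1_+$ for the indicator of $\BR_+$. Then the system
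\begin{equation}\label{fg}
g=\pi_1(\partial/\kappa)A+\mathcal A(f1_+),\qquad f=\pi_2(-\partial/\kappa)A+\mathcal A(g1_+)
\end{equation}
has a unique solution with $f,g\in L^2(\BR_+)$. Both functions are entire and decay rapidly at $+\infty$. Using $\frac1{V-U}=\kappa\int_0^\infty e^{-\kappa\lambda(V-U)}d\lambda$, one checks that the integral equations are solved by
$$Z_1=\pi_1+\int_0^\infty e^{\kappa\lambda U}f\,d\lambda\ \text{ on }C_1,\qquad Z_2=\pi_2+\int_0^\infty e^{-\kappa\lambda V}g\,d\lambda\ \text{ on }C_3 .$$
At infinity, $Z_1-\pi_1=O(1/U)$ and $Z_2-\pi_2\sim\sum_jg^{(j)}(0)(\kappa V)^{-j-1}$.

For $k=0$, take $(\pi_1,\pi_2)=(1,0)$ and $(0,1)$. For $k\geq1$, take $\pi_2=0$. Both rows can then be normalized as in (\ref{PII}), provided the linear map $\pi_1\mapsto(g^{(j)}(0))_{j<k}$ is injective on polynomials of degree less than $k$. So suppose that $\pi_1$ is real, $\deg\pi_1<k$, and $g=\lambda^kh$ with $h$ entire.

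By (\ref{fg}), $g=\mathcal Au$ for a distribution $u$ supported in $[0,\infty)$ and rapidly decaying. This property survives division by $\lambda$ when $g(0)=0$. Indeed, let $\tilde u$ be the solution of $\tilde u''-(\lambda+\kappa^2\sigma)\tilde u=u$ that vanishes on $\BR_-$. By variation of constants it decays rapidly, because $\int Au=g(0)=0$. Also $\lambda\mathcal A\tilde u=\mathcal Au$. After $k$ steps we find that $w=\mathcal Ah$ is supported in $[0,\infty)$.

At $-\infty$ we have $A^{(j)}=O(|\lambda|^{j/2-1/4})$, and hence $h=O(|\lambda|^{-k/2-3/4})$. So $w\in C^{k-1}(\BR)$, and $\int A^{(j)}h=w^{(j)}(0)=0$ for $j<k$. Therefore
$$\int_\BR hg=\int_\BR h\,\mathcal A(f1_+)=\int_\BR wf=\int_\BR w\,\mathcal A(g1_+)=\int_0^\infty hg .$$
This says that $\int_{-\infty}^0\lambda^kh^2\,d\lambda=0$. Hence $g=0$, then $f=0$, and then $\pi_1=0$.

The operators and matrices inverted here depend analytically on $\sigma$, which gives the remaining assertions.
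\end{proof}

\noindent{\em Proof of Theorem \ref{tac}.} In this section put
$$\phi_0(z)=\tfrac12z^2+2z+\tfrac32+\log(-z),\qquad\phi(z)=\phi_0(z)+\sigma N^{-2/3}(z+1).$$
Since $\phi_0'=(z+1)^2/z$, near $-1$ we can write $\phi_0=-\varphi^3/3$ with $\varphi(z)=z+1+O((z+1)^2)$.

Two arcs of $\{\im\phi_0=0\}$ enter $\BC_+$ from $-1$, at angles $2\pi/3$ and $\pi/3$. We have $\im\phi_0=0$ on $\BR_-$ and $\im\phi_0=-\pi$ on $\BR_+$. The count in Lemma \ref{arcs} then shows that the only other ends are $\I\infty$ and $+\infty$. As in that lemma, we obtain an arc $\Sigma_1$ from $-1$ to $\I\infty$ on which $\re\phi_0<0$, and an arc $\Sigma_3$ from $-1$ to $\BR_+$ on which $\re\phi_0>0$.

With their mirror images these arcs bound a left, a right and an inner region. In these regions let $\Psi$ be $(\psi_1,\psi_2)$, $(\psi_1,-\psi_3)$ and $(-\psi_2,-\psi_3)$ respectively. Then $Y=\Psi e^{-N\phi\sigma_3}$ is analytic at $0$ and has the jumps in (\ref{PII}), with $N\phi$ in place of $\vartheta$. After multiplication by a constant matrix of determinant one,
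$$Y=(I+O(1/z))\,D(z)\ \text{ at infinity},\qquad D(z)=\bigl(N^{1/3}(z+1)\bigr)^{k\sigma_3}.$$
Use $D$ as the parametrix outside a small fixed disc about $-1$. Inside the disc use
$$\Bigl(\frac{z+1}{\varphi(z)}\Bigr)^{k\sigma_3}Z\Bigl(N^{1/3}\varphi(z);\ \sigma\,\frac{z+1}{\varphi(z)}\Bigr),$$
where the second argument is the parameter $\sigma$ of (\ref{PII}), and $C_1,C_3$ have been moved onto rays. This function has exactly the jumps of $Y$, and it equals $(I+O(N^{-1/3}))D$ on the boundary circle. Outside the disc the jumps are exponentially close to $I$, even after conjugation by $D$. So $Y$ equals $I+O(N^{-1/3})$ times the parametrix.

Put $z=-1+\ve U$. It follows that $\psi_j(z)\to\chi_j(U)$ for $j=1,3$. It also follows that
\begin{equation}\label{critbound}
|\psi_j(z)|\leq C(1+|U|)^{|k|}\,e^{-N|\re\phi_0(z)|+C|U|}
\end{equation}
on $\Sigma_j$, on small deformations of it, and on their mirror images.

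Now apply Proposition \ref{web} to two tripods whose $e_1$- and $e_3$-legs follow $\Sigma_1$ and $\Sigma_3$, with slightly different initial directions. Far out the $e_1$-legs are made vertical, which preserves (\ref{critbound}). Let the centres tend to $-1$ and the $e_2$-legs shrink to a point, as in the proof of that proposition. The crossings with $\iota\neq0$ tend to $-1$, where $B$ equals the residue of $E_1/E_2$ at $0$. Thus, with $m$ and $\xi$ as in Step 4 of Section \ref{secmain},
$$K=-(-1)^m\BH^m(-\xi)+I(\gamma,\gamma').$$
By that step, the first term contributes $-\mathcal H$ in the limit.

By (\ref{critbound}), the part of $I$ with a variable outside the disc is exponentially small. Inside the disc $N|\re\phi_0|\geq\delta'|U|^3$ on the legs. Together with Step 1 of Section \ref{secmain}, this allows dominated convergence, and we obtain the double integral in (\ref{ktac}) over rays. The terms with $i=j$ have no pole, so the rays can be deformed to $C_1$ and $C_3$. \qed

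\section{A spectral invariant and the proof of Theorem \ref{neg}}\label{secneg}

We attach a polynomial in two variables to each one-level kernel, and show that it converges when the correlation functions do. The polynomials of the discrete tacnode kernel have a special form, and those of the asymmetric tacnode kernel cannot be limits of them.

\begin{lemma}\label{ode}
Let $k(X,Y)$ be a one-level discrete tacnode kernel, after any affine change of variable. Then $(X-Y)k(X,Y)=g(Y)^\top f(X)$ with $f,g$ taking values in $\BC^4$, and $f'=(M(X)+\text{const}\cdot I)f$. The matrix $M$ is traceless and affine in $X$, and
\begin{equation}\label{curve}
\det(z-M(X))=Q(z)-\bigl(X\,l_1(z)+l_0(z)\bigr)^2,
\end{equation}
where $Q$ is a polynomial and $l_0,l_1$ are affine functions.
\end{lemma}

\begin{proof}
Formula (\ref{one}) holds for any $N>0$ in (\ref{vars}), so $\rho=0$ is included. Let $\Psi=(\psi_1,\psi_2)$. The matrix $\mathsf A=\Psi'\Psi^{-1}$ is traceless and single-valued, with at most a simple pole at $0$. It does not change when $\psi_2$ is replaced by $-\psi_3$. The asymptotics of $(\mathbf p,\mathbf q)$ and Liouville's theorem give
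$$\mathsf A(z)=N\sigma_3z+\mathsf A_0+\mathsf A_{-1}/z .$$
Take $\tau_1=\tau_2=\tau$, and put $\kappa=\tau-\rho/2$ and $\mathsf B=\mathsf A_{-1}-\kappa I$. Applying $\partial_u+\partial_v$ to the integrand of (\ref{one}) gives a function with integral zero. Hence
$$(\xi_1-\xi_2)K=-\frac1{(2\pi\I)^2}\iint\det\Bigl(\bigl(N\sigma_3-\tfrac{\mathsf B}{uv}\bigr)\psi(u),\psi(v)\Bigr)\frac{E_1(u)}{E_2(v)}\,du\,dv .$$
This has the form $g(\xi_2)^\top f(\xi_1)$ with $f=(F,F')$ and $F(\xi)=\int\psi(u)u^{-\kappa-1}e^{\xi u}du$, the integral being over the contours of (\ref{one}).

Integration by parts gives $N\sigma_3F''+(\mathsf A_0+\xi)F'+\mathsf BF=0$. The corresponding first-order system for $f$ has a matrix that is affine in $\xi$ and has constant trace. Its characteristic polynomial is
$$-N^{-2}\det\bigl(z\mathsf A(z)+(\xi z-\kappa)I\bigr)=-N^{-2}\bigl(\det(z\mathsf A(z))+(\xi z-\kappa)^2\bigr),$$
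because $\mathsf A$ is traceless. An affine change of $\xi$ and the removal of the trace both preserve the form (\ref{curve}).
\end{proof}

We recall the one-time tacnode kernel from \cite{DKZ} and \cite[Section 2.1]{De}. It depends on $r_1,r_2>0$ and on three further real parameters. It is given by $k_\infty(X,Y)=g_\infty(Y)^\top f_\infty(X)/(X-Y)$, where
$$f_\infty=\widehat M\,(1,1,0,0)^\top,\qquad g_\infty^\top=\tfrac1{2\pi\I}(0,0,1,1)\,\widehat M^{-1}.$$
The entire invertible matrix $\widehat M$ is the continuation, from a sector containing $\frac\pi3\leq\arg X\leq\frac{2\pi}3$, of the solution of a $4\times4$ Riemann--Hilbert problem with constant jumps. That solution has the differentiable expansion
\begin{equation}\label{DKZ}
\bigl(I+O(\tfrac1X)\bigr)\,{\rm diag}\bigl((-X)^{-\frac14},X^{-\frac14},(-X)^{\frac14},X^{\frac14}\bigr)\,
\frac1{\sqrt2}\begin{pmatrix}1&0&-\I&0\\0&1&0&\I\\-\I&0&1&0\\0&\I&0&1\end{pmatrix}{\rm diag}(e^{\theta_j}),
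\end{equation}
with $\theta_{1,3}=\mp\frac23r_1(-X)^{3/2}+O(X)$ and $\theta_{2,4}=\mp\frac23r_2X^{3/2}+O(X)$.

\begin{lemma}\label{indep}
(i) The entries of $f_\infty$ are linearly independent over $\BC[X]$, and so are those of $g_\infty$.

(ii) We have $f_\infty'=(M_\infty(X)+\text{const}\cdot I)f_\infty$, with $M_\infty$ traceless and affine in $X$. In $\det(z-M_\infty(X))$, the coefficient of $X^2$ is $-r_1^2r_2^2$. The coefficient of $X$ is $(r_1^2-r_2^2)z^2$ plus an affine function of $z$.
\end{lemma}

\begin{proof}
(i) On the ray $\arg X=\pi/3$, $e^{\theta_1}$ is exponentially larger than $e^{\theta_2}$. So $f_\infty$ is proportional there to
$$\bigl((-X)^{-1/4},\,0,\,-\I(-X)^{1/4},\,0\bigr)^\top+O(X^{-3/4}).$$
If a nonzero polynomial row vector annihilates $f_\infty$, then entries 3 and 1 of its leading coefficient must vanish. The ray $\arg X=2\pi/3$ gives the same for entries 4 and 2, a contradiction. The argument for $g_\infty$ is identical, using the last two rows of the inverse of (\ref{DKZ}).

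(ii) Since the jumps are constant, (\ref{DKZ}) shows that the entire function $\widehat M'\widehat M^{-1}$ is $O(X)$ in every direction. It is therefore affine. By (\ref{DKZ}) again, its eigenvalues are $\pm r_1(-X)^{1/2}+O(1)$ and $\pm r_2X^{1/2}+O(1)$. So its trace is constant. Give $z$ weight one and $X$ weight two. Then $\det(z-M_\infty)$ equals $(z^2+r_1^2X)(z^2-r_2^2X)$ plus terms of weight at most three.
\end{proof}

\noindent{\em Proof of Theorem \ref{neg}.} Let $k_n$ be kernels as in Lemma \ref{ode}, with data $f_n,g_n,M_n$. Suppose their first three correlation functions converge locally uniformly to those of $k_\infty$. We show that $r_1=r_2$.

\medskip\noindent{\bf Step 1: convergence of $f_n$.} Choose $X_0$ so that neither $k_\infty(X_0,\cdot)$ nor $k_\infty(\cdot,X_0)$ vanishes identically. For $n\leq\infty$ put
$$c_n(X,Y)=k_n(X_0,X)\,k_n(X,Y)\,k_n(Y,X_0).$$
The sum and the product of $c_n(X,Y)$ and $c_n(Y,X)$ are polynomials in the first three correlation functions, so they converge.

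By analyticity, there is a compact rectangle $J\times J'$ on which $k_\infty(X_0,X)k_\infty(Y,X_0)\neq0$, and on which $c_\infty(X,Y)-c_\infty(Y,X)$ vanishes either everywhere or nowhere. The rectangle is connected. So along a subsequence, either $c_n(X,Y)$ or $c_n(Y,X)$ converges uniformly on it to $c_\infty(X,Y)$. By (\ref{invol}), the transpose of $k_n$ is again a kernel as in Lemma \ref{ode}, so we may assume the first alternative.

There are then scalar functions $\alpha_n,\tilde\alpha_n$ such that
$$\alpha_n(X)\tilde\alpha_n(Y)\,g_n(Y)^\top f_n(X)\to g_\infty(Y)^\top f_\infty(X)\quad\text{uniformly on }J\times J'.$$
By Lemma \ref{indep}(i), we can evaluate this at four points $Y$ where the vectors $g_\infty(Y)$ form a basis. We obtain constant matrices $G_n$ with $\alpha_nG_nf_n\to f_\infty$ uniformly on $J$. Since $f_\infty(J)$ spans $\BC^4$, the $G_n$ are eventually invertible. Replace $f_n$ by $G_nf_n$. This conjugates $M_n$ and leaves (\ref{curve}) unchanged.

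\medskip\noindent{\bf Step 2: convergence of $M_n$.} Shrink $J$ so that the first entry of $f_\infty$ does not vanish on it. Let $\hat f_n$ be $f_n$ divided by its first entry. Then $\hat f_n\to\hat f_\infty$ uniformly on $J$, and for $n\leq\infty$
$$\hat f_n'=\mathcal R(M_n,\hat f_n),\qquad\text{where }\mathcal R(M,f)=Mf-(Mf)_1f .$$
Since $\mathcal R$ is linear in $M$, the integral of $\mathcal R(M_n-M_\infty,\hat f_n)$ over any subinterval of $J$ tends to zero.

Suppose that $M_n\not\to M_\infty$ in the finite-dimensional space of traceless affine matrices. Along a subsequence, $\|M_n-M_\infty\|$ is bounded below and $(M_n-M_\infty)/\|M_n-M_\infty\|$ has a limit $D\neq0$. This limit satisfies $\mathcal R(D,\hat f_\infty)=0$. By analytic continuation, $D(X)f_\infty(X)=\lambda(X)f_\infty(X)$ with $\lambda$ meromorphic on $\BC$.

As an eigenvalue of $D(X)$, the function $\lambda$ is $O(1+|X|)$, so it is a polynomial. Lemma \ref{indep}(i) now gives $D=\lambda I$. But $D$ is traceless and nonzero, a contradiction. Hence $M_n\to M_\infty$.

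\medskip\noindent{\bf Step 3: comparison of the polynomials.} Write $l_{0,n},l_{1,n}$ for the affine functions in (\ref{curve}). Comparing coefficients of $X^2$ gives $l_{1,n}(z)^2\to r_1^2r_2^2$. After changing the signs of both functions if necessary, $l_{1,n}$ tends to the nonzero constant $r_1r_2$.

The coefficient of $X$, which is $-2l_{1,n}l_{0,n}$, also converges. So the affine functions $l_{0,n}$ converge pointwise, and the limiting coefficient of $X$ is affine in $z$. By Lemma \ref{indep}(ii), $r_1=r_2$. \qed

\end{document}
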